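\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ppu}{\operatorname{ppu}}
\newcommand{\val}{\operatorname{profit}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\PD}{\textsc{ProductDesign}}

\title{\MakeUppercase{Elementary Algorithms for\\ Marketing-Mix Optimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The problem of choosing a price and $d$ qualities for a new product, so as
  to earn the most from $n$ known customers, is revisited. Gudmundsson, Morin
  and Smid solved it exactly in $O(n\log n)$ time for $d=1$, and gave
  near-linear Monte-Carlo approximation schemes for every constant $d$. Short
  proofs of both results are given here, using no data structure other than
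  sorted lists.

  The approximation scheme tries the points of a small grid next to each
  customer, and its correctness comes from the pigeonhole principle. It is
  deterministic and finds a $(1-\eps)$-approximation in
  $O(\eps^{-(d+1)}n(\log n)^d)$ time, which matches the earlier bound for
  $d=2$ and improves it for $d\ge3$. Arrangements, random sampling and
  approximate depth are not needed.
\end{abstract}

\section{Introduction}

A manufacturer entering a market has to decide what to make and what to charge
for it. Higher quality and lower price both attract customers, and both reduce
the amount earned on each sale. Gudmundsson, Morin and Smid \cite{gms}
proposed the following geometric model of this part of the marketing mix.

A \emph{product} is a point $P=(p,q_1,\ldots,q_d)\in\R^{d+1}$ that lists a
price and $d$ qualities. A \emph{market} consists of $n$ \emph{customers}
$C_i=(p_i,q_{i,1},\ldots,q_{i,d})$, not necessarily distinct. Customer $C_i$
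\emph{buys} $P$ if $p\le p_i$ and $q_j\ge q_{i,j}$ for every $j$. The
\emph{profit per unit} and the \emph{profit} of $P$ are
\[
  \ppu(P)=p-\sum_{j=1}^d q_j
  \qquad\text{and}\qquad
  \val(P)=\ppu(P)\cdot|\{i: C_i\text{ buys }P\}| \enspace .
\]
The market is assumed to be \emph{Pareto optimal}: no customer has both a
strictly lower price than another and strictly higher requirements in every
quality. The problem $\PD(d)$ asks for a product whose profit is the maximum
possible value, $\opt$. For $0<\eps<1$, a \emph{$(1-\eps)$-approximation} is a
product with profit at least $(1-\eps)\opt$. Throughout, $d$ is a constant and
running times refer to the real RAM.

Gudmundsson et al.\ solve $\PD(1)$ in $O(n\log n)$ time
\cite[Theorem~1]{gms} by a plane sweep, supported by a dynamic convex hull
structure \cite{bj02} or by a semi-dynamic substitute for it \cite{ds91}. They
also give Monte-Carlo $(1-\eps)$-approximation algorithms
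\cite[Theorems~3 and~4]{gms} whose running times are
\begin{equation}\label{eq:old}
  O(\eps^{-3}n(\log n)^2)\quad\text{and}\quad
  O(\eps^{-(2d+1)}n(\log n)^d+n(\log n)^{d+1}) \enspace ,
\end{equation}
for $d=2$ and for general $d$, respectively. These algorithms cut the space of
products by $O(\eps^{-1}\log n)$ hyperplanes and look, in each hyperplane, for
a point covered by many homothetic simplices. This is done with the randomized
approximate depth algorithm of Aronov and Har-Peled \cite{ah08}. For general
$d$ it also takes a new bound on the complexity of shallow arrangements of
homothets, and an algorithm that builds such arrangements with the help of
range trees. We know of no later simplification of these proofs.

The present paper replaces this machinery by one observation: an optimal
product has a buyer who could not have paid very much more
(Lemma~\ref{lem:close}). That buyer tells us both where to look for the
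product and how finely to look. The remaining tools are classical, namely
searching in Monge matrices \cite{akmsw87}, rounding to a grid (see
\cite{hp11}), and Bentley's dominance counting \cite{b80}. We prove what we
need of each.

One normalization is used throughout. Regard a customer $C$ as a product, so
that $\ppu(C)$ is defined. If $C$ buys $P$ then $\ppu(P)\le\ppu(C)$, so
deleting the customers with $\ppu(C)\le0$ does not affect any product with
positive profit per unit. If no customer is left, then any product with
$\ppu(P)=0$ is optimal. We therefore assume that
\begin{equation}\label{eq:positive}
  \ppu(C)>0\quad\text{for every customer $C$,}
\end{equation}
and hence that $\opt>0$. An optimal product exists, because a profitable
product can be given the lowest price and the highest requirements found among
its buyers without losing profit, and only finitely many products arise in
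this way.

Section~\ref{sec:1-d} treats $d=1$ exactly. Section~\ref{sec:d-d}, which is
independent of it, gives one approximation algorithm that meets both bounds in
\eqref{eq:old}. Section~\ref{sec:conclusion} closes with some open questions.

\section{Products with one quality}
\label{sec:1-d}

Let $d=1$ and write $C_i=(p_i,q_i)$. Sort the customers by decreasing price,
breaking ties by decreasing quality. By Pareto optimality,
\[
  p_1\ge\cdots\ge p_n\qquad\text{and}\qquad q_1\ge\cdots\ge q_n \enspace .
\]
Define an $n\times n$ matrix, which is never stored, by
\[
  A(i,j)=(p_i-q_j)(i-j+1) \enspace .
\]
The first lemma shows that it is enough to find a largest entry of $A$.

\begin{lem}\label{lem:matrix}
  If $A(i,j)$ is a largest entry of $A$, then the product $(p_i,q_j)$ is
  optimal.
\end{lem}

\begin{proof}
  Let $C_b$ and $C_a$ be the first and last buyers of an optimal product. This
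  product has at most $a-b+1$ buyers and earns at most $p_a-q_b$ from each, so
  $A(i,j)\ge A(a,b)\ge\opt>0$. If $j>i$, then $p_i-q_j\ge p_i-q_i>0$ by
  \eqref{eq:positive} while $i-j+1\le0$, which contradicts $A(i,j)>0$. Thus
  $j\le i$ and $p_i>q_j$. All of $C_j,\ldots,C_i$ buy $(p_i,q_j)$, so
  $\val(p_i,q_j)\ge A(i,j)\ge\opt$.
\end{proof}

The second lemma says that $A$ is an inverse Monge matrix. It plays the role
of the monotonicity property in \cite[Lemma~2]{gms}.

\begin{lem}\label{lem:monge}
  If $(i'-i)(j'-j)<0$, then $A(i',j)-A(i',j')\ge A(i,j)-A(i,j')$.
\end{lem}

\begin{proof}
  The left side minus the right side expands to
  $(p_{i'}-p_i)(j'-j)+(q_{j'}-q_j)(i'-i)$. Both sequences are nonincreasing
  and $i'-i$ and $j'-j$ have opposite signs, so both terms are nonnegative.
\end{proof}

\begin{thm}\label{thm:1-d}
  $\PD(1)$ can be solved exactly in $O(n\log n)$ time.
\end{thm}

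\begin{proof}
  We find a largest entry in a block of consecutive rows and columns of $A$,
  starting with the whole matrix. Scan the middle row $i$ of the block for its
  largest entry $A(i,j)$. Recurse on the part of the block with rows $i'<i$
  and columns $j'\le j$, and on the part with rows $i'>i$ and columns
  $j'\ge j$, skipping a part if it is empty. Return the best of the at most
  three entries found.

  An entry $A(i',j')$ of the block that lies outside row $i$ and outside both
  parts has $(i'-i)(j'-j)<0$. By Lemma~\ref{lem:monge} and the choice of $j$,
  it is at most $A(i',j)$, which does lie in one of the parts. The procedure
  is therefore correct, and Lemma~\ref{lem:matrix} turns its output into an
  optimal product.

  The recursion has depth $O(\log n)$ and makes at most $n$ calls, one per
  row. The two parts of a block share only one column, so the blocks at any
  one depth have total width at most $2n$. The scans thus take $O(n\log n)$
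  time, as does the initial sort.
\end{proof}

\paragraph{Remark.} The recursion above is the standard one for monotone
matrices \cite{akmsw87}. The entry $A(i,j)$ is the signed area of the
rectangle with corners $(q_j,j)$ and $(p_i,i+1)$, and the same Monge property
of areas is familiar from work on largest rectangles \cite{mos85,ks11}.

\section{A near-linear approximation algorithm for every constant $d$}
\label{sec:d-d}

Set $D=d+1$ and negate all quality coordinates, in products and customers
alike. Price and qualities now play the same role: $\ppu(P)$ is the sum of the
$D$ coordinates of $P$, and $C$ buys $P$ exactly when $P\le C$ in every
coordinate.

The following lemma is the heart of the proof. If every buyer of a product had
a lot to spare, then many of them would have it in the same coordinate, and
the manufacturer would do better by raising that coordinate.

\begin{lem}\label{lem:close}
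  Every optimal product $P^*$ has a buyer $C$ with
  $\ppu(C)\le D^2\ppu(P^*)$.
\end{lem}

\begin{proof}
  Let $t=\ppu(P^*)>0$, let $N$ be the number of buyers of $P^*$, and let
  $m\ge t$ be the least value of $\ppu(C)$ among them. For
  $k\in\{1,\ldots,D\}$, obtain $P_k$ from $P^*$ by adding $(m-t)/D$ to the
  $k$th coordinate. Then $\ppu(P_k)=t+(m-t)/D\ge m/D$.

  If $C$ buys $P^*$, then the coordinates of $C-P^*$ are nonnegative and sum
  to at least $m-t$. One of them is at least $(m-t)/D$, so $C$ buys one of
  $P_1,\ldots,P_D$. Hence some $P_k$ has at least $N/D$ buyers, and
  \[
    Nt=\opt\ge\val(P_k)\ge\frac ND\cdot\frac mD \enspace .
  \]
  That is, $m\le D^2t$.
\end{proof}

Next we attach to each customer a grid whose spacing is proportional to that
customer's profit per unit. Let $K=\lceil D^3/\eps\rceil$ and
$Z=\{0,1,\ldots,K\}^D$. The \emph{candidates} are the products
\[
  P(C,z)=C-\frac{\ppu(C)}{K}\,z \enspace ,
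\]
where $C$ is a customer and $z\in Z$. As in \cite[Lemma~3]{gms}, we round an
optimal product in the direction that loses no buyers.

\begin{lem}\label{lem:grid}
  Some candidate has profit at least $(1-\eps)\opt$.
\end{lem}

\begin{proof}
  Take $P^*$ and $C$ as in Lemma~\ref{lem:close}. Let $t=\ppu(P^*)$ and
  $\delta=\ppu(C)/K$, so that $0<\delta\le\eps t/D$. The coordinates of
  $C-P^*$ are nonnegative and sum to less than $\ppu(C)=K\delta$. Rounding
  each of them up to a multiple of $\delta$ therefore gives a vector
  $\delta z$ with $z\in Z$.

  The candidate $P=C-\delta z$ satisfies $P\le P^*$, so every buyer of $P^*$
  buys $P$. The rounding changed each coordinate by less than $\delta$, so
  $\ppu(P)\ge t-D\delta\ge(1-\eps)t$.
\end{proof}

It remains to count the buyers of each candidate. This is dominance counting,
for which we use Bentley's multidimensional divide-and-conquer \cite{b80}. His
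argument is included for completeness.

\begin{lem}[Bentley]\label{lem:count}
  Given $n$ products and $n$ customers in $\R^D$, for a constant $D\ge2$, the
  number of buyers of every product can be found in $O(n(\log n)^{D-1})$ total
  time.
\end{lem}

\begin{proof}
  Sort the $2n$ points by each coordinate, putting products before customers
  in case of ties. Then $C$ buys $P$ exactly when $C$ follows $P$ in all $D$
  orders. Give each product a counter, initially zero.

  We describe a procedure that takes a subset $S$ of the points, listed in
  each of the first $k$ orders, and adds to the counter of every product in
  $S$ the number of customers in $S$ that follow it in all of those $k$
  orders. If $k=1$ or $|S|\le1$, one backward scan does this. Otherwise, cut
  $S$ in half along the $k$th order and recurse on each half. The only pairs
  still to be counted consist of a product in the first half and a customer in
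  the second. All such pairs are correctly placed in the $k$th order, so one
  call with $k-1$ on these products and customers finishes the job.

  The sorted lists for the three calls can be extracted in $O(|S|)$ time. The
  running time on at most $s$ points thus satisfies $T_1(s)=O(s)$ and
  $T_k(s)\le2T_k(\lceil s/2\rceil)+T_{k-1}(s)+O(s)$, which gives
  $T_D(2n)=O(n(\log n)^{D-1})$.
\end{proof}

\begin{thm}\label{thm:d-d}
  For every constant $d\ge1$ and every $0<\eps<1$, a $(1-\eps)$-approximation
  for $\PD(d)$ can be found deterministically in
  $O(\eps^{-(d+1)}n(\log n)^d)$ time.
\end{thm}

\begin{proof}
  For each of the $(K+1)^D=O(\eps^{-(d+1)})$ vectors $z\in Z$, use
  Lemma~\ref{lem:count} to compute the profits of the $n$ candidates
  $P(C_1,z),\ldots,P(C_n,z)$ in $O(n(\log n)^d)$ time. Output the most
  profitable candidate seen. By Lemma~\ref{lem:grid}, it is a
  $(1-\eps)$-approximation.
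\end{proof}

\paragraph{Remark.} For $d=2$ the running time in Theorem~\ref{thm:d-d} is the
first bound in \eqref{eq:old}, and for every $d$ it is at most the first term
of the second bound. So Theorem~\ref{thm:d-d} contains Theorems~3 and~4 of
\cite{gms}, with no probability of failure. Its proof does not use Pareto
optimality.

\section{Conclusions}
\label{sec:conclusion}

The three algorithmic theorems of Gudmundsson, Morin and Smid follow from a
Monge inequality when $d=1$, and from a pigeonhole argument and a grid for
general $d$.

The approximation becomes easy because Lemma~\ref{lem:close} compares the
optimum with products that earn a different amount per unit. This comparison
is lost once the profit per unit is fixed and the problem is turned into a
depth problem. For the same reason, the bound of \cite{gms} on arrangements of
homothets and its application to approximate depth are bypassed here, not
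reproved. They remain of interest in their own right.

Two questions raised in \cite{gms} are untouched by our argument. Can $\PD(2)$
be solved exactly in subquadratic time? How well can the profit be
approximated when several products are introduced together? For the second
question, it would be useful to have an analogue of Lemma~\ref{lem:close} for
products that compete for the same customers.

\begin{thebibliography}{9}

\bibitem{akmsw87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica}, 2:195--208, 1987.

\bibitem{ah08}
B.~Aronov and S.~Har-Peled.
On approximating the depth and related problems.
\emph{SIAM Journal on Computing}, 38(3):899--921, 2008.

\bibitem{b80}
J.~L. Bentley.
Multidimensional divide-and-conquer.
\emph{Communications of the ACM}, 23(4):214--229, 1980.

\bibitem{bj02}
G.~S. Brodal and R.~Jacob.
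Dynamic planar convex hull.
In \emph{Proc.\ 43rd IEEE Symposium on Foundations of Computer Science},
pages 617--626, 2002.

\bibitem{ds91}
D.~Dobkin and S.~Suri.
Maintenance of geometric extrema.
\emph{Journal of the ACM}, 38(2):275--298, 1991.

\bibitem{gms}
J.~Gudmundsson, P.~Morin, and M.~Smid.
Algorithms for marketing-mix optimization.
arXiv:0903.0308, 2009. Theorem and lemma numbers refer to this version.

\bibitem{hp11}
S.~Har-Peled.
\emph{Geometric Approximation Algorithms}.
American Mathematical Society, 2011.

\bibitem{ks11}
H.~Kaplan and M.~Sharir.
Finding the maximal empty rectangle containing a query point.
arXiv:1106.3628, 2011.

\bibitem{mos85}
M.~McKenna, J.~O'Rourke, and S.~Suri.
Finding the largest rectangle in an orthogonal polygon.
In \emph{Proc.\ 23rd Allerton Conference on Communication, Control, and
Computing}, pages 486--495, 1985.

\end{thebibliography}

\end{document}
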